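\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}

\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ZG}{Z}
\DeclareMathOperator{\Cyc}{C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\arabic*)$}

\title{Short proofs on the Modular Isomorphism Problem\\ for groups of class $3$ and obelisks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the four main theorems of Margolis and Stanojkovski on modular group algebras of groups of class $3$ and of obelisks. Their theorem on the lower central series is deduced, in a more general form, from the parity of a single dimension. Their two positive answers to the Modular Isomorphism Problem are obtained without constructing a complement in the unit group of the small group algebra. Obelisks are recognized from the orders of two dimension subgroups.
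\end{abstract}

\section{Introduction}

How much of a finite $p$-group can be recovered from its group algebra over the field $k$ with $p$ elements? The strongest form of this question goes back at least to Brauer \cite{Bra63}.

\medskip\noindent
\textbf{Modular Isomorphism Problem (MIP).} For finite $p$-groups $G$ and $H$, is it true that
\[
kG\cong kH\ \Longrightarrow\ G\cong H\,?
\]
The answer is negative for $p=2$ \cite{GLMdR22}, and the problem is open for odd $p$; see \cite{Mar22} for its history. Margolis and Stanojkovski \cite{MS22} prove four main theorems for odd primes, numbered 3.3, 3.5, 4.1 and 5.3 in their paper. We reprove all four, using only Jennings' theory and elementary facts on groups and group algebras.

The first two solve the (MIP) for two families of groups of class $3$ with elementary abelian derived subgroup, cf.\ Theorems~\ref{th:A} and~\ref{th:B}. As in \cite{San89,SS96,MS22}, we work in the small group algebra and move generators from one group to the other. In \cite{MS22} this is done along a common complement of the two groups in the unit group, obtained from Zassenhaus ideals; the later work \cite{BGL23} uses the same complement. We replace it by the observation that a product of four elements of the radical does not depend on the order of its factors. A count of commuting pairs replaces the appeal to Bagi\'nski's invariant \cite{Bag99}. One phrase of \cite[Theorem~3.3]{MS22} has to be read as a statement on group bases of $kG$, as it is in the original proof; see Example~\ref{ex}. For $p\geq5$, the groups of exponent at most $p^2$ in these families are also covered by a recent theorem of Tuzzolo \cite{Tuz26}, which rests on the Lazard correspondence.

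The third theorem has the longest proof in \cite{MS22}. It says that, if $G$ is $2$-generated and $\gamma_3(G)$ is central of exponent $p$, then $kG$ determines $\gamma_i(G)$ for all $i\geq2$. The difficulty lies in the order of $\gamma_3(G)$. The original argument constructs Jennings bases for both groups, passes to a tailored quotient algebra, and excludes an element of that quotient by a lexicographic induction on its support. We know of no other proof in the literature. We show that $|\gamma_3(G)|$ is decided by whether one canonical vector space has even or odd dimension, cf.\ Theorem~\ref{th:C}. The idea is that inversion pairs off the non-trivial cosets of the derived subgroup, as in Burnside's remark that a group of odd order has no non-trivial real conjugacy class. The hypothesis of $2$-generation is weakened along the way.

The fourth theorem says that being a $p$-obelisk is detected by the group algebra. Its original proof is an induction along the whole lower central series. We only need the third and fourth dimension subgroups, cf.\ Theorem~\ref{th:D}.

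Sections~\ref{sec:small}, \ref{sec:lcs} and~\ref{sec:ob} are independent of each other, and the last two do not use Section~\ref{sec:prelim-small}.

\section{Preliminaries and notation}

In all that follows, $p$ is an odd prime, $k$ is the field with $p$ elements, and $G$, $H$, $X$ are finite $p$-groups.

\subsection{Group theoretical notions}

We write $\gamma_i(X)$ and $\ZG_i(X)$ for the terms of the lower and upper central series, $X'=\gamma_2(X)$, and $\Gamma(X)=\ZG(X)\cap X'$. The Frattini subgroup is $\Phi(X)$, the minimal number of generators is $d(X)$, and $X^p$ is the subgroup generated by the $p$-th powers. Commutators are $[x,y]=x^{-1}y^{-1}xy$, so that $[x,yz]=[x,z][x,y]^z$. In particular, if $\gamma_3(X)$ is central, then the commutator map $X'\times X\to\gamma_3(X)$ is a homomorphism in each variable.

\subsection{Algebra notions}

In an algebra we write $(a,b)=ab-ba$. We use four subspaces of $kX$, each of which is preserved by algebra isomorphisms.
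\begin{itemize}
\item The augmentation ideal $I=I(kX)$ is the radical of $kX$.
\item The ideal $J=kX\,I(kX')$ is the smallest one with commutative quotient, and $kX/J=k[X/X']$.
\item The span $L$ of all $(a,b)$ is contained in $J$. It consists of the elements whose coefficients add up to zero on every conjugacy class.
\item The intersection $N=\ZG(kX)\cap L$ is therefore spanned by the class sums of the non-central conjugacy classes, these being the classes of size divisible by $p$.
\end{itemize}
With $x$ running through a transversal of $X'$ in $X$, one has
\begin{equation}\label{eq:Jn}
J^n=\bigoplus_x x\,I(kX')^n .
\end{equation}
Since $J=kX\otimes_{kX'}I(kX')$, one also has
\begin{equation}\label{eq:JIJ}
J/IJ\cong I(kX')/I(kX')^2\cong X'/\Phi(X').
\end{equation}
Here $y-1$ corresponds to $y\in X'$, and right multiplication by $x\in X$ corresponds to conjugation by $x$.

\subsection{Jennings theory}

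The dimension subgroups of $X$ are $D_n(X)=X\cap(1+I^n)$. By the theorems of Jennings and Lazard \cite{Jen41}, \cite[Chapters 11 and 12]{DdSMS99}, the dimensions of the quotients $I^n/I^{n+1}$ determine the orders of all the $D_n(X)$, and
\begin{equation}\label{eq:Dn}
D_n(X)=\prod_{ip^j\geq n}\gamma_i(X)^{p^j}.
\end{equation}
Moreover, $x\mapsto x-1$ induces an isomorphism $X/\Phi(X)\cong I/I^2$.

\subsection{Group theoretical invariants}\label{sec:inv}

The following data depend only on the algebra $kX$. They are classical, cf.\ \cite[Section~6]{San85} and \cite{San89}, and we recall how each is read off.
\begin{enumerate}
\item The orders of $X$ and $X/X'$ and the number of conjugacy classes. These are the dimensions of $kX$, $kX/J$ and $\ZG(kX)$.
\item The orders of $D_n(X)$ and $D_n(X')$, by Jennings' theorem and \eqref{eq:Jn}. An abelian group $A$ has $D_{p^j}(A)=A^{p^j}$. So, if $kG\cong kH$ and both $G'$ and $H'$ are abelian, then $G'\cong H'$.
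\item The order of $\Gamma(X)$. Indeed, the images of $\ZG(kX)$ in $kX/L$ and $kX/J$ have dimensions $|\ZG(X)|$ and $|\ZG(X):\Gamma(X)|$.
\item The numbers $d(X')$ and $d(X'/\gamma_3(X))$. By \eqref{eq:JIJ}, these are the dimensions of $J/IJ$ and $J/(IJ+JI)$.
\end{enumerate}

\subsection{The small group algebra}\label{sec:prelim-small}

Assume here that $X'$ is elementary abelian. The \emph{small group algebra} of $X$ is $R_X=kX/IJ$. In this subsection and in Section~\ref{sec:small}, the letters $I$ and $J$ denote the images of these ideals in the small group algebra, so that $IJ=0$. Set
\[
S=S_X=1+I,\qquad W=W_X=1+I^2 .
\]
By \eqref{eq:JIJ}, the group $X$ embeds in $S$, with $X'=1+J$. As $J^2=0$, subgroups of $X'$ correspond to subspaces of $J$. Moreover, $S=XW$ and $X\cap W=\Phi(X)$.

The description of the lower central series in the next lemma is known, cf.\ \cite[Theorem~1.1]{SS95}.

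\begin{lemma}\label{lem:rules}
For $s,t\in S$ and $b\in J$ one has
\[
[s,t]=1+(s,t),\qquad [1+b,s]=1+b(s-1),
\]
and $\gamma_i(S)=\gamma_i(X)=1+JI^{i-2}$ for $i\geq2$. If $\gamma_4(X)=1$, that is $JI^2=0$, then the following hold:
\begin{enumerate}
\item $(r,I^2)\subseteq(r,I)I\subseteq JI$ for all $r\in R_X$, and $(I^2,I^2)=0$;
\item $W$ centralizes $X'$, and $[S,W]\subseteq\gamma_3(S)\subseteq\ZG(S)$;
\item a product of four or more elements of $I$ does not depend on the order of the factors.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[s,t]=1+s^{-1}t^{-1}(s,t)$ and $(s,t)\in J$, so both formulas follow from $IJ=0$. The first gives $S'=X'=1+J$. The second gives the remaining terms by induction, because $X-1$ spans $I$.

For $a,a'\in I$ we have $(r,aa')=(r,a)a'+a(r,a')=(r,a)a'$. If $r\in I^2$, this lies in $JI\cdot I=0$. Thus (1) holds, and (2) follows from (1) and the two formulas. Exchanging adjacent factors in a product as in (3) changes it by an element of $I^iJI^j$ with $i+j\geq2$, and this ideal is zero.
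\end{proof}

\begin{lemma}\label{lem:power}
Assume $\gamma_4(X)=1$ and let $q>1$ be a power of $p$. If $s\in S$ satisfies $s^q\in X'$, then there is $x\in X\cap sW$ with $x^q=s^q$.
\end{lemma}

\begin{proof}
Let $\Omega=\{x\in X\mid x^q\in X'\}$. The $q$-th power map of $R_X/J=k[X/X']$ is the linear extension of the $q$-th power map of $X/X'$, so its kernel is generated by the image of $\Omega-1$. As $(s-1)^q\in J$ and $J\subseteq\Omega-1$, we get $s-1\in\sum_{x\in\Omega}R_X(x-1)$. Using $R_X=k+I$ and the identity $(x-1)+(y-1)=(xy-1)-(x-1)(y-1)$, we may write
\[
s-1=(x-1)+\sum_i a_i(x_i-1)\qquad\text{with } x,x_i\in\Omega,\ a_i\in I .
\]
In particular $x\in sW$. Expand the $q$-th power of the right-hand side. Each term other than $(x-1)^q$ is a product of at least $q+1\geq4$ elements of $I$. By Lemma~\ref{lem:rules}(3), the result is the same as in a commutative ring:
\[
s^q-1=(x^q-1)+\sum_i a_i^q(x_i^q-1).
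\]
The last sum lies in $IJ=0$.
\end{proof}

\section{Applications of the small group algebra}\label{sec:small}

In this section we assume that $\gamma_2(G)^p\gamma_4(G)=1$, and we write $E=G'$. All sums and products are taken in $R_G$.

\subsection{Compatible generators}

Call $H$ a \emph{companion} of $G$ if $H'$ is elementary abelian and some group isomorphism $S_H\to S_G$ maps $W_H$ onto $W_G$. We then identify $S_H=S_G=S$ and $W_H=W_G=W$. By Lemma~\ref{lem:rules}, we have $H'=E$ and $\gamma_4(H)=1$. Also $|H|=|G|$, because $|S:E|=p^{|X:X'|-1}$ for $X=G,H$.

If $H'$ is elementary abelian and $R_H\cong R_G$, then $H$ is a companion, since an algebra isomorphism preserves the powers of the radical. This applies whenever $kH\cong kG$: by Section~\ref{sec:inv}(1),(4), the groups $H'$ and $G'$ have the same order and the same number of generators, so $H'$ is elementary abelian.

A \emph{basis} of $G$ is a tuple $g_1,\dots,g_n$ in $G$ such that $G/E$ is the direct product of the groups $\gen{g_iE}$, of orders $q_i>1$. Given a maximal subgroup $M$ of $G$, there is a basis with $g_2,\dots,g_n\in M$. To get one, start from any basis, let $g_1$ have the least $q_i$ among its members outside $M$, and multiply the other members outside $M$ by suitable powers of $g_1$.

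Given a basis and a companion $H$, we say that $h_1,\dots,h_n\in H$ is a \emph{matching tuple} if $h_i\in g_iW$ and $h_i^{q_i}=g_i^{q_i}$ for all $i$. Its \emph{errors} are
\[
\varepsilon_{ij}=(h_i,h_j)-(g_i,g_j)=[h_i,h_j]-[g_i,g_j].
\]

\begin{proposition}\label{prop:match}
Let $H$ be a companion of $G$ and let $g_1,\dots,g_n$ be a basis of $G$.
\begin{enumerate}
\item Matching tuples exist, and their errors satisfy $\varepsilon_{ij}\in(g_i,I)I+(g_j,I)I\subseteq JI$.
\item If $(h_i)$ is a matching tuple and $b_1,\dots,b_n\in J$, then $(h_i+b_i)$ is a matching tuple with errors $\varepsilon_{ij}+b_i(g_j-1)-b_j(g_i-1)$.
\item Suppose that, for some matching tuple, a linear map $f\colon J\to JI$ vanishes on $\Gamma(G)-1$ and sends $(g_i,g_j)$ to $\varepsilon_{ij}$ for all $i<j$. Then $G\cong H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For existence, apply Lemma~\ref{lem:power} to $X=H$ and $s=g_i$. As $h_i-g_i\in I^2$, the rest follows from Lemma~\ref{lem:rules}(1).

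(2) The element $h_i+b_i=h_i(1+b_i)$ lies in $H\cap g_iW$. From $IJ=JI^2=0$ and $q_i\geq3$ we get $(h_i-1+b_i)^{q_i}=(h_i-1)^{q_i}$, so the tuple is matching. The new errors come from $(b,h_j)=b(h_j-1)=b(g_j-1)$ for $b\in J$.

(3) Define an endomorphism $\alpha$ of $E$ by $\alpha(1+b)=1+b+f(b)$. Then $\alpha([g_i,g_j])=[h_i,h_j]$. By Lemma~\ref{lem:rules}(3), the element $g_i^{q_i}=1+(g_i-1)^{q_i}$ is central, so it lies in $\Gamma(G)$ and $\alpha(g_i^{q_i})=h_i^{q_i}$. Finally, $f$ vanishes on $JI=\gamma_3(G)-1$, so for $e=1+b\in E$ we have
\[
\alpha(e^{g_i})=1+b+f(b)+b(g_i-1)=\alpha(e)^{h_i}.
\]
The multiplication of $E$ and the values of $[g_i,g_j]$, $g_i^{q_i}$ and $e^{g_i}$ in $E$ form a presentation of $G$. Hence $\alpha$ and $g_i\mapsto h_i$ extend to a homomorphism $G\to H$. It is onto, because the $h_i$ generate $S/W\cong H/\Phi(H)$, and so it is bijective.
\end{proof}

\subsection{Main results}

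The first result is \cite[Theorem~3.3]{MS22}.

\begin{theorem}\label{th:A}
Assume that $\gamma_2(G)^p\gamma_4(G)=1$ and that $\Cyc_G(G')$ is an abelian maximal subgroup of $G$. If $H'$ is elementary abelian, $R_H\cong R_G$, and $H$ has as many conjugacy classes as $G$, then $H\cong G$. In particular, $kH\cong kG$ implies $H\cong G$.
\end{theorem}

\begin{proof}
The group $H$ is a companion of $G$. Put $C=\Cyc_S(E)$ and $M_X=X\cap C$ for $X=G,H$. By Lemma~\ref{lem:rules}(2), the subgroup $C=M_GW$ has index $p$ in $S$, and $C'\subseteq\gamma_3(S)$. Thus $|X:M_X|=p$. Moreover, $C-1=\{a\in I\mid Ja=0\}$ is a hyperplane of $I$, whence
\begin{equation}\label{eq:hyper}
JI=J(x-1)\qquad\text{for all }x\in S\setminus C .
\end{equation}

We first show that $M_H$ is abelian. For $x\in X\setminus M_X$, the map $y\mapsto[x,y]$ is a homomorphism $M_X\to E$. Its image $Y$ is normalized by $x$ and centralized by $M_X$, so is normal in $X$. By \eqref{eq:hyper}, it contains $\gamma_3(S)$ and therefore $M_X'$. Hence $X/Y$ is abelian and $Y=E$. It follows that $x$ commutes with exactly $|X:E|$ elements of $X$, of which $|X:E|/p$ lie in $M_X$. So the number of commuting pairs in $X\times X$ outside $M_X\times M_X$ is the same for $X=G$ and $X=H$. The total number of commuting pairs is also the same, being $|X|$ times the number of conjugacy classes. Since all pairs in $M_G$ commute, so do all pairs in $M_H$.

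Now take a basis with $g_2,\dots,g_n\in M_G$. By \eqref{eq:hyper} and Proposition~\ref{prop:match}(1),(2) with $b_1=0$, there is a matching tuple with $\varepsilon_{i1}=0$ for all $i$. For $i,j\geq2$ we have $h_i,h_j\in M_H$, so $\varepsilon_{ij}=0$ as well. Apply Proposition~\ref{prop:match}(3) with $f=0$.
\end{proof}

For the second result, assume that $|G:\Phi(G)|=|G:\ZG_2(G)|=p^3$. As $\Phi(G)=G\cap W\subseteq\ZG_2(G)$, the two subgroups are equal. The space $U=G/\ZG_2(G)$ has dimension $3$, and commutation induces a linear map
\[
\nu\colon\wedge^2U\longrightarrow E/\Gamma(G)
\]
with $\nu(u\wedge U)\neq0$ for all $u\neq0$. Every line in $\wedge^2U$ equals $\wedge^2P$ for a unique plane $P$ in $U$. Two distinct lines span $u\wedge U$, where $u$ spans the intersection of the two planes. So either $\nu$ is injective, or $\ker\nu=\wedge^2P$ for a unique plane $P$. Following \cite[Lemma~3.4]{MS22}, let $K_G$ be $\ZG_2(G)$ in the first case and the preimage of $P$ in $G$ in the second. We can now state \cite[Theorem~3.5]{MS22}.

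\begin{theorem}\label{th:B}
Assume that $\gamma_2(G)^p\gamma_4(G)=1$, that $|G:\Phi(G)|=|G:\ZG_2(G)|=p^3$, and that $[[K_G,G],G]\subseteq[K_G,G']$. If $H'$ is elementary abelian and the groups $S_H$ and $S_G$ are isomorphic, then $H\cong G$. In particular, $kH\cong kG$ implies $H\cong G$.
\end{theorem}

\begin{proof}
Identify $S_H=S_G=S$. We first check that $W_H=W_G$, which is automatic when the isomorphism comes from one of algebras. For $X=G,H$, the group $S/S'$ consists of the units of augmentation $1$ in $k[X/X']$, and its $p$-th powers are the units of augmentation $1$ in $k[(X/X')^p]$. So $S$ determines the orders of $X/X'$ and $(X/X')^p$, and with them $|X:\Phi(X)|=|S:W_X|$. By Lemma~\ref{lem:rules}, we have $\gamma_4(H)=1$, and both $W_G$ and $W_H$ lie in $\ZG_2(S)$. From $S=GW_G$ we get $\ZG_2(S)\subseteq\ZG_2(G)W_G=W_G$. Hence $W_H=W_G$, and $H$ is a companion of $G$.

If $\nu$ is injective, take any basis and any matching tuple. The three elements $(g_i,g_j)$ with $i<j$ are linearly independent modulo $\Gamma(G)-1$, so a map $f$ as in Proposition~\ref{prop:match}(3) exists.

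Otherwise, take a basis with $g_2,g_3\in K_G$. The space $(g_i,I)I$ is spanned by the elements $[[g_i,x],y]-1$ with $x,y\in G$. So the hypothesis on $K_G$ gives
\[
\varepsilon_{23}\in[[K_G,G],G]-1\subseteq[K_G,E]-1=J(g_2-1)+J(g_3-1).
\]
By Proposition~\ref{prop:match}(2), we may assume that $\varepsilon_{23}=0$. Now $(g_2,g_3)$ lies in $\Gamma(G)-1$, while $(g_1,g_2)$ and $(g_1,g_3)$ are independent modulo $\Gamma(G)-1$. Again $f$ exists.
\end{proof}

\subsection{Further discussion}

In \cite[Theorem~3.3]{MS22} the conclusion is also worded as saying that the small group algebra determines $G$. The proof given there compares $G$ with the other group bases of $kG$, and that statement is contained in Theorem~\ref{th:A}. Among arbitrary groups, the small group algebra alone does not suffice, so the condition on conjugacy classes cannot be dropped. For examples of the same phenomenon in other families, see \cite[Section~4]{Bag99} and \cite[Example~3.11]{MS22}.

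\begin{example}\label{ex}
Let $G=\gen{y,c,d,z}\rtimes\gen{x}$, where the first factor is elementary abelian of order $p^4$, the element $x$ has order $p$, and
\[
[y,x]=c,\qquad[c,x]=d,\qquad[d,x]=[z,x]=1 .
\]
Then $G$ satisfies the hypotheses of Theorem~\ref{th:A}. In $S_G$, put $z'=z+(x-1)^2$ and $H=\gen{x,y,z'}$. We have $(z')^p=1$, so $H'=\gen{c,d}$ and $H/H'$ is elementary abelian of order $p^3$. The elements $x-1$, $y-1$, $z'-1$ span $I$ modulo $I^2$. Hence the inclusion of $H$ induces a surjection $R_H\to R_G$, which is an isomorphism because both algebras have dimension $p^3+2$. However, $y$ and $z'$ centralize $H'$, and
\[
[y,z']=1+(y,(x-1)^2)=1+(c-1)(x-1)=d .
\]
Thus $\Cyc_H(H')$ is not abelian, and $H\not\cong G$.
\end{example}

\section{Lower central series invariants}\label{sec:lcs}

If $G$ is $2$-generated, then $G'/\gamma_3(G)$ is cyclic. The next theorem therefore contains \cite[Theorem~4.1]{MS22}.

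\begin{theorem}\label{th:C}
Assume that $G'/\gamma_3(G)$ is cyclic and that $\gamma_3(G)$ is central and of exponent dividing $p$. If $kG\cong kH$, then $G$ and $H$ have the same class, and $\gamma_i(G)\cong\gamma_i(H)$ for all $i\geq2$.
\end{theorem}

We return to the subspaces $J$ and $N$ of the full group algebra $kX$. For $n\geq1$, the number
\[
\delta_n(X)=\dim\,(N+J^n)/J^n
\]
depends only on the algebra $kX$. Computing it would involve all conjugacy classes of $X$, but its parity involves only those inside $X'$. Write $\Delta=I(kX')$ and $N_0=N\cap kX'$.

\begin{lemma}\label{lem:parity}
For every $X$ and $n$, one has $\delta_n(X)\equiv\dim\,(N_0+\Delta^n)/\Delta^n \pmod 2$.
\end{lemma}

\begin{proof}
Decompose $kX$ as the direct sum of the spans of the cosets of $X'$. The ideal $J^n$ is the sum of its intersections with these summands, by \eqref{eq:Jn}. So is $N$, because every conjugacy class lies in one coset. Thus $\delta_n(X)$ is a sum of contributions, one from each coset, and that of $X'$ is $\dim(N_0+\Delta^n)/\Delta^n$.

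The linear extension of $x\mapsto x^{-1}$ is an anti-automorphism of $kX$, so it preserves $N$ and $J^n$. Hence mutually inverse cosets contribute equally. As $|X:X'|$ is odd, only $X'$ is its own inverse.
\end{proof}

\begin{lemma}\label{lem:order}
Assume that $X$ has class $3$, that $X'/\gamma_3(X)$ is cyclic, and that $\gamma_3(X)^p=1$. Put $d=d(X')$ and $n=(d-1)(p-1)+1$. Then
\[
|\gamma_3(X)|=\begin{cases}p^{d-1}&\text{if $\delta_n(X)$ is odd},\\ p^{d}&\text{if $\delta_n(X)$ is even}.\end{cases}
\]
\end{lemma}

\begin{proof}
Write $X'=\gen{c}\gamma_3(X)$, and let $B$ be a complement of $\gen{c}\cap\gamma_3(X)$ in $\gamma_3(X)$. Then $X'=\gen{c}\times B$ and $|B|=p^{d-1}$. So $\gamma_3(X)$ has rank $r=d-1$ or $r=d$.

The map $g\mapsto[c,g]$ is a homomorphism from $X$ onto $\gamma_3(X)$. If $x\in c^i\gamma_3(X)$, then $[x,g]=[c,g]^i$. So $x$ is central when $p$ divides $i$, and has conjugacy class $x\gamma_3(X)$ otherwise. Hence $N_0$ is spanned by the elements $x\sigma$ with $x\in X'\setminus\ZG(X)$, where, for a basis $z_1,\dots,z_r$ of $\gamma_3(X)$,
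\[
\sigma=\sum_{z\in\gamma_3(X)}z=\prod_{j=1}^r(z_j-1)^{p-1}\in\Delta^{r(p-1)} .
\]

If $r=d$, then $N_0\subseteq\Delta^n$, and $\delta_n(X)$ is even by Lemma~\ref{lem:parity}.

If $r=d-1$, then $\gamma_3(X)=B$ and $\sigma\in\Delta^{n-1}$, so every $x\sigma$ is congruent to $\sigma$ modulo $\Delta^n$. Moreover $\sigma\notin\Delta^n$, because the projection $X'\to B$ fixes $\sigma$ and maps $\Delta^n$ to $I(kB)^n=0$. So the image of $N_0$ modulo $\Delta^n$ has dimension $1$, and $\delta_n(X)$ is odd by Lemma~\ref{lem:parity}.
\end{proof}

It remains to see that $H$ inherits the hypotheses, for which we use $\Gamma$ as in \cite[Proposition~4.4]{MS22}.

\begin{proof}[Proof of Theorem~\ref{th:C}]
For $x\in G'$ and $g\in G$ we have $[x^p,g]=[x,g]^p=1$. As $G'/\gamma_3(G)$ is cyclic, Section~\ref{sec:inv}(1),(3) yields
\[
|H':\Gamma(H)|=|G':\Gamma(G)|\leq p .
\]
So both derived subgroups are cyclic modulo a central subgroup, and hence abelian. By Section~\ref{sec:inv}(2), we have $G'\cong H'$. If the index above is $1$, then $\gamma_3(G)=\gamma_3(H)=1$ and we are done.

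Suppose that the index is $p$. Then $H'/\Gamma(H)$ is a normal subgroup of order $p$ of $H/\Gamma(H)$, so it is central. Thus $H$, like $G$, has class $3$. For $x\in H'$ and $h\in H$ we have $[x,h]^p=[x^p,h]=1$, so $\gamma_3(H)^p=1$. Finally, $H'/\gamma_3(H)$ is cyclic by Section~\ref{sec:inv}(4). Lemma~\ref{lem:order} now applies to both groups, with the same $d$, $n$ and $\delta_n$. Hence the elementary abelian groups $\gamma_3(G)$ and $\gamma_3(H)$ have the same order.
\end{proof}

\section{The class of obelisks}\label{sec:ob}

In this section we assume that $p>3$. The following groups go back to Blackburn \cite{Bla61}.

\begin{definition}
A non-abelian finite $p$-group $X$ is a \emph{$p$-obelisk} if $|X:X'|=p^2$ and $X^p=\gamma_3(X)$.
\end{definition}

The last result is \cite[Theorem~5.3]{MS22}.

\begin{theorem}\label{th:D}
If $G$ is a $p$-obelisk and $kG\cong kH$, then $H$ is a $p$-obelisk.
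\end{theorem}

\begin{proof}
By Section~\ref{sec:inv}(1), the group $H$ is non-abelian and $|H:H'|=p^2$. For $X=G,H$, the quotient $X/X'$ is not cyclic, so it is elementary abelian of rank $2$. Hence $X'/\gamma_3(X)$ has order $p$, and $|\gamma_3(G)|=|\gamma_3(H)|$.

As $p>3$, formula \eqref{eq:Dn} gives $D_3(X)=X^p\gamma_3(X)$ and $D_4(X)=X^p\gamma_4(X)$. For $X=G$, both are equal to $\gamma_3(G)$. By Section~\ref{sec:inv}(2), the groups $D_3(H)$ and $D_4(H)$ then have the same order as $\gamma_3(H)$. Since $D_3(H)$ contains the other two, all three coincide, that is
\[
\gamma_3(H)=H^p\gamma_4(H).
\]
So the third and fourth terms of the lower central series of $H/H^p$ are equal, and hence trivial. We conclude that $\gamma_3(H)=H^p$.
\end{proof}

\begin{remark}
The proofs of Theorems~\ref{th:C} and~\ref{th:D} only compare dimensions. They remain valid over every field of characteristic $p$, once the last term of \eqref{eq:JIJ} is tensored with that field.
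\end{remark}

\end{document}
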